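\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Moments of the shifted prime divisor function]{A short proof of the moment bounds for the shifted prime divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\omega^*(n)$ for the number of primes $p$ with $p-1\mid n$. We give a short proof of Gabdullin's theorem that $\sum_{n\leq x}\omega^*(n)^k$ has order $x(\log x)^{2^k-k-1}$ for every fixed integer $k\geq2$. The lower bound is transferred from the divisor function by a positivity argument and the Bombieri--Vinogradov theorem. The upper bound needs no sieve estimate other than the Brun--Titchmarsh inequality.
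\end{abstract}

\maketitle

\section{Introduction}

A classical result of Ramanujan and Wilson \cite{W} gives the size of the moments of the divisor function $\tau$: for every fixed integer $s\geq1$,
\begin{equation}\label{tau}
\sum_{n\leq x}\tau(n)^s\asymp_s x(\log x)^{2^s-1}\qquad(x\geq2).
\end{equation}
Keeping only the divisors that are one less than a prime, we arrive at
$$
\omega^*(n)=\#\{p \text{ prime}: p-1\mid n\}.
$$
This function goes back to Prachar \cite{Pr}, and its mean value up to $x$ is $\log\log x+O(1)$. Its higher moments are much larger. Murty and Murty \cite{MM} bounded the mean square by $O(\log x)$, and Ding \cite{Ding} found the matching lower bound (see \cite{FP} for a correction to the argument). Fan and Pomerance \cite{FP} determined the order of the third moment and predicted the general case, which was then settled by Gabdullin \cite{Gab}.

\begin{theorem}[Gabdullin]\label{main}
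For every fixed integer $k\geq2$ and all $x\geq2$,
$$
\sum_{n\leq x}\omega^*(n)^k\asymp_k x(\log x)^{2^k-k-1}.
$$
\end{theorem}

The lower bound in \cite{Gab} counts tuples of shifted primes with prescribed pairwise greatest common divisors, using Gallagher's prime number theorem and a treatment of exceptional zeros. Gou \cite[Section 8]{Gou} has since sketched a simpler argument. He reduces the problem, by H\"older's inequality and (\ref{tau}), to the mixed moment $\sum_{n\leq x}\omega^*(n)\tau(n)^{k-1}$, and estimates this with the Selberg--Delange method and the distribution of primes in progressions. The upper bound in \cite{Gab} combines an induction on $k$, a sieve for up to $k$ linear forms, an average of the resulting singular series, and Pollack's theorem \cite{Pol} on multiplicative functions over sifted sets. Ding and Fan \cite{DF} refined that argument, with the same tools, on the way to an asymptotic formula under the Elliott--Halberstam conjecture.

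Our aim is a simpler proof of both bounds, for all $k\geq2$ at once. For the lower bound we share with Gou the idea of starting from (\ref{tau}), but we compare $\omega^*$ with $\tau$ term by term in a nonnegative expansion. There is then no mixed moment or Euler product to evaluate, and the Bombieri--Vinogradov theorem is applied without weights. For the upper bound we keep the factorization of the least common multiple from \cite{FP} and \cite{Gab}, but separate the $k$ primes by the arithmetic-geometric mean inequality. The Brun--Titchmarsh inequality then replaces all four of the ingredients listed above. We work with the moments directly, and do not recover the estimate in \cite{Gab} for the number of prime tuples with $\operatorname{lcm}(p_1-1,\ldots,p_k-1)\leq x$.

Section \ref{outline} explains the method and proves two elementary lemmas. Sections \ref{lower} and \ref{upper}, which are independent of each other, contain the two bounds.

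\section{Outline and notation}\label{outline}

Throughout, $k\geq2$ is fixed, implied constants may depend on $k$, and $p$ is a prime. Since $\omega^*(1)=1$, it suffices to treat large $x$. Square brackets denote the least common multiple, $\varphi$ is Euler's function, and $\pi(t;q,1)$ counts the primes $p\leq t$ with $q\mid p-1$. For a finite set $\A$ of positive integers, put
$$
\Sigma(\A)=\sum_{d_1,\ldots,d_k\in\A}\frac1{[d_1,\ldots,d_k]},
\qquad
w_{\A}(q)=\sum_{d\in\A,\ q\mid d}\frac1d.
$$
Expanding the $k$th power gives
\begin{equation}\label{expand}
\sum_{n\leq x}\#\{d\in\A: d\mid n\}^k=\sum_{d_1,\ldots,d_k\in\A}\left\lfloor\frac{x}{[d_1,\ldots,d_k]}\right\rfloor\leq x\,\Sigma(\A).
\end{equation}
If no element of $\A$ exceeds $x^{1/k}$, the middle sum is also at least $x\,\Sigma(\A)/2$, because $\lfloor t\rfloor\geq t/2$ for $t\geq1$. Hence, with $\P(z)=\{p-1: p-1\leq z\}$,
\begin{equation}\label{reduce}
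\frac x2\,\Sigma\big(\P(x^{1/k})\big)\leq\sum_{n\leq x}\omega^*(n)^k\leq x\,\Sigma\big(\P(x)\big).
\end{equation}

The lower bound rests on the fact that $\Sigma(\A)$ is monotone in the numbers $w_\A(q)$.

\begin{lem}\label{compare}
Let $\A,\B$ be finite sets of positive integers and let $\lambda>0$. If $w_\A(q)\leq\lambda w_\B(q)$ for every $q\geq1$, then $\Sigma(\A)\leq\lambda^k\Sigma(\B)$.
\end{lem}

\begin{proof}
Let $C_d=\{\alpha\in\Q/\Z:\ord\alpha\mid d\}$, a cyclic group of order $d$. Addition maps $C_{d_1}\times\cdots\times C_{d_k}$ into $C_{[d_1,\ldots,d_k]}$, and it is onto because the order of the image is divisible by every $d_i$. Counting the kernel, we get
$$
\frac1{[d_1,\ldots,d_k]}=\frac{\#\{(\alpha_1,\ldots,\alpha_k): \alpha_i\in C_{d_i},\ \alpha_1+\cdots+\alpha_k=0\}}{d_1\cdots d_k}.
$$
Summing over $d_1,\ldots,d_k\in\A$ yields
\begin{equation}\label{positive}
\Sigma(\A)=\sum_{\substack{\alpha_1,\ldots,\alpha_k\in\Q/\Z\\ \alpha_1+\cdots+\alpha_k=0}}\ \prod_{i=1}^kw_\A(\ord\alpha_i).
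\end{equation}
The same formula holds for $\B$, and all terms are nonnegative.
\end{proof}

For $k=2$, formula (\ref{positive}) amounts to $\gcd(a,b)=\sum_{q\mid a,\,q\mid b}\varphi(q)$, which underlies the lower bounds in \cite{Ding} and \cite{FP}. In general, the number of zero-sum tuples with prescribed orders is the orbicyclic function studied in \cite{Lis} and \cite{Toth}. The lemma is also an instance of the familiar majorant principle of Hardy and Littlewood, since $w_\A(\ord\alpha)$ is the Fourier coefficient at $\alpha$ of the periodic function $n\mapsto\#\{d\in\A:d\mid n\}$.

For the integers up to $y$ we have $w(q)\ll(\log y)/q$, whereas for the shifted primes up to $y^4$ we shall see that $w(q)\gg1/q$ for almost all $q\leq y$. By Lemma \ref{compare}, passing from $\tau$ to $\omega^*$ should therefore cost at most a factor $(\log y)^k$.

The upper bound starts from the factorization in \cite[(2.6)]{Gab}, which we describe as in \cite[Section 2]{DF}. Below, $S$ runs over the nonempty subsets of $\{1,\ldots,k\}$.

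\begin{lem}\label{factor}
For any positive integers $d_1,\ldots,d_k$ there are positive integers $u_S$ such that
$$
d_i=\prod_{S\ni i}u_S\quad(1\leq i\leq k),\qquad [d_1,\ldots,d_k]=\prod_Su_S.
$$
\end{lem}

\begin{proof}
Start with every $u_S$ equal to $1$. For each prime power $p^a>1$ dividing $[d_1,\ldots,d_k]$, multiply $u_S$ by $p$, where $S=\{i:p^a\mid d_i\}$. In each asserted identity, $p$ then has the same exponent on both sides.
\end{proof}

There are $2^k-k-1$ factors $u_S$ with $|S|\geq2$, and each will contribute a factor $\log x$ to $\Sigma(\P(x))$. Once they are fixed, each condition that $d_i+1$ be prime involves only its own variable $u_{\{i\}}$ (this is also exploited in \cite[Section 4]{DF}). It remains to show that a sum of the form $\sum_{qu+1\text{ prime}}1/u$ is bounded in $k$th mean over $q$. Applying the Brun--Titchmarsh inequality to $u$ loses a factor $\log\log x$, which comes from small $u$. We remove this loss by also applying the inequality to a factor of $q$.

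\section{The lower bound}\label{lower}

Besides (\ref{tau}), we need only the following weak form of the Bombieri--Vinogradov theorem (see \cite[Chapter 28]{Dav}). Put $\Delta(t;q)=|\pi(t;q,1)-\li(t)/\varphi(q)|$.

\begin{theorem}[Bombieri--Vinogradov]\label{BV}
For every fixed $A>0$ and all $t\geq2$,
$$
\sum_{q\leq t^{1/3}}\Delta(t;q)\ll_A\frac{t}{(\log t)^A}.
$$
\end{theorem}

Let $y=x^{1/(4k)}$ and $\P=\P(y^4)=\P(x^{1/k})$. Call an integer $q\leq y$ \emph{bad} if $w_\P(q)<1/(8q)$. We first check that bad integers are rare. Since $1/(p-1)\geq\int_p^{y^4}t^{-2}\,dt$ for $p\leq y^4$, and $\li(t)\geq t/\log t$ for large $t$, we have
$$
w_\P(q)\geq\int_{y^3}^{y^4}\frac{\pi(t;q,1)}{t^2}\,dt\geq\frac{\log(4/3)}{q}-\int_{y^3}^{y^4}\frac{\Delta(t;q)}{t^2}\,dt.
$$
As $\log(4/3)>1/4$, the last integral exceeds $1/(8q)$ whenever $q$ is bad. So Theorem \ref{BV}, with $A=4^k$, gives
\begin{equation}\label{bad}
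\sum_{q\text{ bad}}\frac1q\leq8\int_{y^3}^{y^4}\sum_{q\leq y}\Delta(t;q)\,\frac{dt}{t^2}\ll(\log y)^{1-4^k}.
\end{equation}

Let $\D$ be the set of positive integers $n\leq y$ with no bad divisor. If $q$ is bad or $q>y$, then $w_\D(q)=0$. For every other $q$,
$$
w_\D(q)\leq\frac{1+\log y}{q}\leq8(1+\log y)\,w_\P(q).
$$
By Lemma \ref{compare},
\begin{equation}\label{transfer}
\Sigma(\P)\gg(\log y)^{-k}\,\Sigma(\D).
\end{equation}

By (\ref{bad}), only $O\big(y(\log y)^{1-4^k}\big)$ integers $n\leq y$ lie outside $\D$. The Cauchy--Schwarz inequality and (\ref{tau}) with $s=2k$ show that these integers contribute $O(y)$ to $\sum_{n\leq y}\tau(n)^k$. Moreover, every divisor of an element of $\D$ lies in $\D$. Thus (\ref{expand}) and (\ref{tau}) with $s=k$ give
$$
y\,\Sigma(\D)\geq\sum_{n\in\D}\tau(n)^k=\sum_{n\leq y}\tau(n)^k+O(y)\gg y(\log y)^{2^k-1}.
$$
Inserting this in (\ref{transfer}), we obtain $\Sigma(\P)\gg(\log x)^{2^k-k-1}$. By (\ref{reduce}), this is the lower bound in Theorem \ref{main}. \qed

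\section{The upper bound}\label{upper}

Our only sieve input is the following (see \cite[Theorem 2]{MV}).

\begin{theorem}[Brun--Titchmarsh]\label{BT}
For every integer $q\geq1$ and all $t>q$,
$$
\pi(t;q,1)\leq\frac{2t}{\varphi(q)\log(t/q)}.
$$
\end{theorem}

Write $\rho(n)=n/\varphi(n)$, so that $\rho(mn)\leq\rho(m)\rho(n)$. For fixed $s\geq1$ and $t\geq2$, Mertens' estimate gives
\begin{equation}\label{rho}
\sum_{n\leq t}\frac{\rho(n)^s}{n}\leq\prod_{p\leq t}\left(1+\frac{\rho(p)^s}{p-1}\right)\ll_s\log t.
\end{equation}

For $j\geq0$, let $I_j$ be the set of positive integers whose number of binary digits lies in $[2^j,2^{j+1})$. Let $J$ be the least integer for which $I=I_0\cup\cdots\cup I_{J-1}$ contains all positive integers up to $x$. Then
$$
H:=\sum_{n\in I}\frac1n\asymp2^J\asymp\log x.
$$
For $q\geq1$ define
$$
F_j(q)=\sum_{\substack{u\in I_j\\ qu+1\text{ prime}}}\frac1u,\qquad F(q)=\sum_{0\leq j<J}F_j(q).
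$$
By Theorem \ref{BT}, the integers $u$ with exactly $m$ binary digits contribute at most $2^{1-m}\pi(2^mq;q,1)\ll\rho(q)/m$. Summing over $2^j\leq m<2^{j+1}$, we find that
\begin{equation}\label{block}
F_j(q)\ll\rho(q)\qquad\text{uniformly in $j$ and $q$.}
\end{equation}

Call a random integer \emph{harmonic} if it takes each value $n\in I$ with probability $1/(Hn)$, and write $\E$ for expectation.

\begin{lem}\label{moment}
If $Q$ is a product of $r\geq1$ independent harmonic integers, then $\E F(Q)^k\ll_r1$.
\end{lem}

\begin{proof}
Write $Q=bv$, where $v$ is one of the $r$ factors and $b$ is the product of the others (so $b=1$ if $r=1$). By (\ref{rho}) and independence, every fixed moment of $\rho(b)$ and of $\rho(Q)$ is $O_r(1)$.

Fix $b$ for the moment. The condition that $buv+1$ be prime is symmetric in $u$ and $v$, so for all $i,j<J$,
$$
\sum_{v\in I_i}\frac{F_j(bv)}{v}=\sum_{u\in I_j}\frac{F_i(bu)}{u}.
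$$
By (\ref{block}) and (\ref{rho}), the left side is $\ll\rho(b)2^i$ and the right side is $\ll\rho(b)2^j$. Their common value is therefore $\ll\rho(b)2^{(i+j)/2}$. Summing over $i<J$, dividing by $H\asymp2^J$ and averaging over $b$, we get
\begin{equation}\label{mean}
\E F_j(Q)\ll_r2^{(j-J)/2}.
\end{equation}
On the other hand, (\ref{block}) gives $\E F_j(Q)^{2k-1}\ll\E\rho(Q)^{2k-1}\ll_r1$. By the Cauchy--Schwarz inequality,
$$
\E F_j(Q)^k\leq\big(\E F_j(Q)\big)^{1/2}\big(\E F_j(Q)^{2k-1}\big)^{1/2}\ll_r2^{(j-J)/4}.
$$
Minkowski's inequality now yields
\[
\big(\E F(Q)^k\big)^{1/k}\leq\sum_{0\leq j<J}\big(\E F_j(Q)^k\big)^{1/k}\ll_r\sum_{0\leq j<J}2^{(j-J)/(4k)}\ll1.\qedhere
\]
\end{proof}

The saving in (\ref{mean}) is of the same kind as that in \cite[Lemma 2]{DF}, which is deduced there from Pollack's theorem.

To finish, apply Lemma \ref{factor} to each tuple $(d_1,\ldots,d_k)\in\P(x)^k$. The numbers $u_S$ determine the tuple, and each of them lies in $I$ because it divides some $d_i\leq x$. Put
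$$
Q_i=\prod_{S\ni i,\ |S|\geq2}u_S,
$$
so that $Q_iu_{\{i\}}+1=d_i+1$ is prime for every $i$. We discard all other conditions on the $u_S\in I$ and sum first over $u_{\{1\}},\ldots,u_{\{k\}}$. This gives
$$
\Sigma\big(\P(x)\big)\leq\sum_{\substack{u_S\in I\\ (|S|\geq2)}}\frac{F(Q_1)\cdots F(Q_k)}{\prod_{|S|\geq2}u_S}=H^{2^k-k-1}\,\E\big(F(Q_1)\cdots F(Q_k)\big),
$$
where in the last expression the $2^k-k-1$ variables $u_S$ with $|S|\geq2$ are independent harmonic integers. Each $Q_i$ is a product of $2^{k-1}-1\geq1$ of them. By the arithmetic-geometric mean inequality and Lemma \ref{moment},
$$
\E\big(F(Q_1)\cdots F(Q_k)\big)\leq\frac1k\sum_{i=1}^k\E F(Q_i)^k\ll1.
$$
Hence $\Sigma(\P(x))\ll(\log x)^{2^k-k-1}$, and (\ref{reduce}) gives the upper bound in Theorem \ref{main}. \qed

\end{document}
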